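\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Umu}{\mathcal{U}_q^\mu(\hat{\mathfrak{g}})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Psib}{\boldsymbol{\Psi}}
\newcommand{\Tb}{\overline{T}}

\title[Simple representations of shifted quantum affine algebras]{An elementary classification of simple representations of shifted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37 (17B10)}
\keywords{Shifted quantum affine algebras, category $\mathcal{O}$, Drinfeld polynomials, Garland identity}

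\begin{document}

\begin{abstract}
We give a short proof of Hernandez's classification of the simple representations of a shifted quantum affine algebra, both in the category $\mathcal{O}_\mu$ and in finite dimension, for all types and all shifts. The finite-dimensionality criterion is derived, in both directions, from one identity between two $q$-commuting variables. We use no coproduct, fusion product, evaluation module, $q$-character or shuffle algebra. The Chari-Pressley theorem is not assumed: it is obtained as the case of the zero shift.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra with set of Dynkin nodes $I$, and let $q\in\CC^*$ not be a root of unity. To each coweight $\mu$, Finkelberg-Tsymbaliuk \cite{FT} attached a shifted quantum affine algebra $\Umu$, in connection with $K$-theoretic Coulomb branches. Its representation theory was founded by Hernandez \cite{H2}, who introduced a category $\cO_\mu$ and proved the following classification.

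Let $\mathfrak{r}_\mu$ be the set of families $\Psib = (\Psi_i(z))_{i\in I}$ of rational functions, regular and non-zero at $0$, with $\deg\Psi_i = \alpha_i(\mu)$. Such a family is \emph{dominant} if there are polynomials $P_i$, $R_i$ with $P_i(0) = 1$ and
\begin{equation}\label{dom}
\Psi_i(z) = R_i(z)\,\frac{P_i(q_i^{-2}z)}{P_i(z)}\qquad (i\in I).
\end{equation}
Splitting $P_i$ and $R_i$ into linear factors, one recovers the definition in \cite{H2}: $\Psib\,\Psib(0)^{-1}$ is a monomial in the $\ell$-weights denoted there by $\tilde{Y}_{i,a}$ and $\Psib_{i,a}$. We write $L(\Psib)$ for the simple module of highest $\ell$-weight $\Psib$.

\begin{thm}[{\cite[Theorems 4.12 and 6.4]{H2}}]\label{main}
Let $\mu$ be any coweight.

(i) The map $\Psib\mapsto L(\Psib)$ is a bijection from $\mathfrak{r}_\mu$ to the set of isomorphism classes of simple objects of $\cO_\mu$.

(ii) The simple finite-dimensional $\Umu$-modules are exactly the $L(\Psib)$ with $\Psib\in\mathfrak{r}_\mu$ dominant.
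\end{thm}

These are the first two of the main results listed in \cite{H2}, and the rest of that paper is built on them. Our aim is to prove Theorem \ref{main} directly from the defining relations. The only results on quantum groups that we quote are the triangular decomposition of $\Umu$ and the symmetry of the weights of finite-dimensional $\mathcal{U}_q(sl_2)$-modules.

Let us explain the central step. Fix $i\in I$, let $f = x_{i,0}^-$, and let $v$ be a highest weight vector. There is a Cartan-Drinfeld series $T(z)$, polynomial of degree $n$ on the weight space of $f^nv$, such that $x_i^+(z)f^{n+1}v$ is a non-zero multiple of the difference between the expansions at $0$ and at $\infty$ of
$$\Psi_i(z)\,\frac{T(z)}{T(q_i^{-2}z)}\,f^nv.$$
Once the denominator is cleared, this formula involves only $x_{i,0}^-$ and $x_{i,1}^-$, which $q$-commute, and its proof takes a few lines. We use it twice.

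\begin{enumerate}
\item If $f^{n+1}v = 0\neq f^nv$, the two expansions agree. An eigenvalue of $T(z)$ is then a polynomial $P_i$ as in (\ref{dom}).

\item If (\ref{dom}) holds, an induction shows that $T(z)$ divides $P_i(z)$ on $f^nv$. For degree reasons, $f^nv = 0$ when $n > \deg P_i$.
\end{enumerate}

We now compare with earlier proofs and indicate what we borrow from them.

For the ordinary quantum affine algebra, (ii) is the theorem of Chari-Pressley \cite{CP1, CP2}. They obtain necessity from a quantum analog of an identity of Garland \cite{G}, and our formula is of the same kind. They obtain sufficiency in rank one from tensor products of evaluation modules, which requires the Drinfeld-Jimbo coproduct and information on its values on Drinfeld generators. Kodera-Wada \cite{KW1} follow a related strategy for shifted current algebras of type $A$.

The proof of (ii) in \cite{H2} takes the Chari-Pressley theorem as an input in both directions. For necessity it also uses the fusion product, the $q$-characters of negative prefundamental representations, and a factorization of $\Psib$ as in \cite{FJMM}. This is the only proof in all types that we know of, and recent work such as \cite{KW2} refers to it. The analog for simply-laced shifted Yangians \cite{KTWWY} relies on \cite{BK}. We keep two standard reductions: the use of Weyl group symmetry, as in \cite{CP2}, and the twist by the polynomials $R_i$, as in \cite{FT, H2}. Both are proved below.

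For (i), the proof in \cite{H2} treats the weight spaces of height one and then refers to an induction in \cite{CP2}; see also \cite{MY}. Another approach realizes $L(\Psib)$ as a quotient of a shuffle algebra \cite{N, HN}. Here our gain is more modest: we give a complete argument in one paragraph, with no reordering of monomials. It encodes modes by Laurent polynomials, a device familiar from shuffle algebras and from the shift operators of \cite{GTL}.

The series $T(z)$ is a rank one version of the $T$-series of Frenkel-Hernandez \cite{FH}, and its commutation rule (\ref{tx}) is known \cite{Z, HZ}. The divisibility in (2) was suggested by the presentation of the $K$-theory of Grassmannians, which underlies the geometric construction in \cite{GV}. What we believe to be new is the reduction of the Garland-type formula to Lemma \ref{plane}, and the induction (2), which replaces the construction of finite-dimensional modules.

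\medskip

Here is the plan. In Section \ref{sqaa} we recall the definitions. In Section \ref{cato} we prove Theorem \ref{main} (i). In Section \ref{rankone} we establish the rank one formula (Proposition \ref{garland}) and its two consequences (Proposition \ref{nil}). In Section \ref{fdr} we prove Theorem \ref{main} (ii). In Section \ref{cds}, which is not needed for the classification, we note that the triangularity and polynomiality theorems of \cite{H2} follow from the same description of $L(\Psib)$. The results of \cite{H2} on Grothendieck rings, Borel algebras and truncations are not discussed.

\section{Shifted quantum affine algebras}\label{sqaa}

In this section we fix notation, with the conventions of \cite{H2}, and we express the action of the Cartan-Drinfeld series in terms of Laurent polynomials.

\subsection{Definition}
Let $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ be the simple roots, simple coroots and fundamental weights of $\g$. Let $C_{i,j} = \alpha_j(\alpha_i^\vee)$ and $B_{i,j} = r_iC_{i,j} = (\alpha_i,\alpha_j)$, where the $r_i$ are the minimal positive integers making $B$ symmetric. We set $q_i = q^{r_i}$, $[m]_u = (u^m - u^{-m})/(u - u^{-1})$ and $Q^+ = \sum_i\ZZ_{\geq 0}\alpha_i$. The height of $\sum_i n_i\alpha_i$ is $\sum_i n_i$.

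The algebra $\Umu$ is generated by elements $x_{i,r}^\pm$ ($i\in I$, $r\in\ZZ$) and by pairwise commuting elements $h_{i,m}$ ($m\in\ZZ\setminus\{0\}$), $(k_i^+)^{\pm1}$, $(k_i^-)^{\pm1}$. Put $x_i^\pm(z) = \sum_{r\in\ZZ}x_{i,r}^\pm z^r$ and
\begin{align*}
\phi_i^+(z) &= k_i^+\exp\Big((q_i - q_i^{-1})\sum_{m>0}h_{i,m}z^m\Big),\\
\phi_i^-(z) &= z^{\alpha_i(\mu)}k_i^-\exp\Big(-(q_i - q_i^{-1})\sum_{m>0}h_{i,-m}z^{-m}\Big).
\end{align*}
The relations are, for $\epsilon\in\{+,-\}$,
\begin{gather}
k_i^\epsilon x_{j,r}^\pm = q^{\pm\epsilon B_{i,j}}x_{j,r}^\pm k_i^\epsilon,\qquad
[h_{i,m},x_{j,r}^\pm] = \pm\frac{[mC_{i,j}]_{q_i}}{m}\,x_{j,r+m}^\pm,\label{hx}\\
(q_i - q_i^{-1})\,[x_i^+(z),x_{j,r}^-] = \delta_{i,j}\,z^{-r}\,(\phi_i^+(z) - \phi_i^-(z)),\label{pm}\\
(w - q^{\pm B_{i,j}}z)\,x_i^\pm(z)x_j^\pm(w) = (q^{\pm B_{i,j}}w - z)\,x_j^\pm(w)x_i^\pm(z),\label{quad}
\end{gather}
and, for $i\neq j$ and $s = 1 - C_{i,j}$,
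\begin{equation}\label{serre}
\operatorname*{Sym}_{z_1,\dots,z_s}\ \sum_{k=0}^s(-1)^k\begin{bmatrix}s\\k\end{bmatrix}_{q_i}
x_i^\pm(z_1)\cdots x_i^\pm(z_k)\,x_j^\pm(w)\,x_i^\pm(z_{k+1})\cdots x_i^\pm(z_s) = 0.
\end{equation}
For $i = j$, the coefficient of $(zw)^{r+1}$ in (\ref{quad}) gives
\begin{equation}\label{qcom}
x_{i,r}^-\,x_{i,r+1}^- = q_i^2\,x_{i,r+1}^-\,x_{i,r}^-.
\end{equation}

Let $\cN^\pm$ be the subalgebra generated by the $x_{i,r}^\pm$, and let $\cH$ be the polynomial ring in the $h_{i,m}$ over the Laurent polynomial ring in the $k_i^+$, $k_i^-$. The triangular decomposition \cite[Proposition 5.1]{FT} (see also \cite{H1}) states that the multiplication map $\cN^-\otimes\cH\otimes\cN^+\to\Umu$ is bijective.

\subsection{Reminder - highest $\ell$-weight modules}\label{hw}
An \emph{$\ell$-weight} $\Psib$ is a character of $\cH$. It is given by the images $\Psi_i^+(z)\in\CC[[z]]^\times$ and $\Psi_i^-(z)\in z^{\alpha_i(\mu)}\CC[[z^{-1}]]^\times$ of the series $\phi_i^\pm(z)$. It is \emph{rational} if, for each $i$, these are the expansions at $0$ and at $\infty$ of one rational function $\Psi_i(z)$. So the rational $\ell$-weights are the elements of $\mathfrak{r}_\mu$.

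By the triangular decomposition, each $\ell$-weight $\Psib$ has a non-zero Verma module $\cN^-v$, where $\cH$ acts on $v$ by $\Psib$ and the $x_{i,r}^+$ kill $v$. It is $Q^+$-graded, with $x_{i,r}^-$ of degree $\alpha_i$. On the component of degree $\beta$, the element $k_i^\pm$ acts by $q^{\mp(\alpha_i,\beta)}$ times its eigenvalue on $v$. As $q$ is not a root of unity, these scalars determine $\beta$. Hence all submodules are graded, and there is a unique simple quotient
$$L = L(\Psib) = \bigoplus_{\beta\in Q^+}L_\beta,\qquad L_0 = \CC v.$$
We shall use its simplicity in the following form:
\begin{equation}\label{sing}
\text{if $\beta\neq0$ and $y\in L_\beta$ is killed by all the $x_{i,r}^+$, then $y = 0$.}
\end{equation}
Indeed, $y$ generates the submodule $\cN^-\cH y$, which does not contain $v$.

A module is in the \emph{category $\cO_\mu$} if, for each of the two families $(k_i^+)_{i\in I}$ and $((k_i^-)^{-1})_{i\in I}$, it is a direct sum of finite-dimensional joint eigenspaces, with eigenvalues in a finite union of cones $\{(\gamma_iq^{-(\alpha_i,\beta)})_{i\in I}\mid\beta\in Q^+\}$, $\gamma\in(\CC^*)^I$. Thus $L(\Psib)$ is in $\cO_\mu$ if and only if all the $L_\beta$ are finite-dimensional.

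\begin{lem}\label{ishw}
A simple module which is in $\cO_\mu$, or is finite-dimensional, is isomorphic to $L(\Psib)$ for a unique $\ell$-weight $\Psib$.
\end{lem}

\begin{proof}
The operator $x_{j,r}^+$ multiplies a joint eigenvalue of the $k_i^+$ by $(q^{B_{i,j}})_{i\in I}$. Under either hypothesis this cannot be repeated indefinitely, so some non-zero joint eigenspace is killed by all the $x_{j,r}^+$. This space is finite-dimensional and $\cH$-stable, so it contains an eigenvector of $\cH$. The module is therefore a simple quotient of a Verma module. Uniqueness follows from (\ref{sing}).
\end{proof}

\subsection{Laurent polynomials}
For $F = \sum_rF_rt^r\in\CC[t^{\pm1}]$, set $x_j^\pm[F] = \sum_rF_rx_{j,r}^\pm$. By (\ref{hx}), the bracket with $(q_i - q_i^{-1})h_{i,m}$ multiplies $F$ by $\pm(q^{mB_{i,j}} - q^{-mB_{i,j}})t^m/m$. Exponentiating, we get
$$\phi_i^\pm(z)\,x_j^-[F] = x_j^-[g_{i,j}(zt)F]\,\phi_i^\pm(z),\qquad
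g_{i,j}(u) = q^{-B_{i,j}}\,\frac{1 - q^{B_{i,j}}u}{1 - q^{-B_{i,j}}u},$$
where $g_{i,j}(zt)$ is expanded in powers of $z^{\pm1}$.

For a word $\mathbf{j} = (j_1,\dots,j_n)\in I^n$, define a linear map
$$\pi_{\mathbf{j}} : \CC[t_1^{\pm1},\dots,t_n^{\pm1}]\to L,\qquad
t_1^{m_1}\cdots t_n^{m_n}\mapsto x_{j_1,m_1}^-\cdots x_{j_n,m_n}^-v.$$
The space $L_\beta$ is the sum of the images of the finitely many $\pi_{\mathbf{j}}$ with $\sum_a\alpha_{j_a} = \beta$. With the same expansions as above,
\begin{equation}\label{phipi}
\phi_i^\pm(z)\,\pi_{\mathbf{j}}(F) = \Psi_i^\pm(z)\,\pi_{\mathbf{j}}\Big(F\prod_{a=1}^ng_{i,j_a}(zt_a)\Big).
\end{equation}

\section{Category $\cO_\mu$}\label{cato}

We prove Theorem \ref{main} (i). By Section \ref{hw}, it amounts to the following statement.

\begin{prop}\label{rat}
All the weight spaces $L_\beta$ of $L(\Psib)$ are finite-dimensional if and only if $\Psib$ is rational.
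\end{prop}

\begin{proof}
For $G\in\CC[t^{\pm1}]$, relation (\ref{pm}) reads
\begin{equation}\label{pmG}
(q_i - q_i^{-1})\,\big[x_i^+(z),x_j^-[G]\big] = \delta_{i,j}\,G(z^{-1})\,(\phi_i^+(z) - \phi_i^-(z)).
\end{equation}
If $L_{\alpha_i}$ is finite-dimensional, then $x_i^-[G]v = 0$ for some $G\neq0$. By (\ref{pmG}), $G(z^{-1})\Psi_i^+(z) = G(z^{-1})\Psi_i^-(z)$. The exponents of this series are bounded below and above, so it is a Laurent polynomial. Dividing it by $G(z^{-1})$ gives a rational function with expansions $\Psi_i^\pm(z)$.

Conversely, let $\Psib$ be rational. We construct non-zero $D_n\in\CC[t^{\pm1}]$ such that $x_j^-[G]L_\beta = 0$ for all $j\in I$, all multiples $G$ of $D_n$ and all $\beta$ of height $<n$. Start with $D_0 = 1$ and suppose that $D_n$ is given. For $\mathbf{j}\in I^n$, the map $\pi_{\mathbf{j}}$ factors through the finite-dimensional algebra
$$E_n = \CC[t_1^{\pm1},\dots,t_n^{\pm1}]/(D_n(t_1),\dots,D_n(t_n)).$$
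Hence the $L_\beta$ of height $n$ are finite-dimensional. Each $1 - q^{-B_{i,j}}zt_a$ is invertible in $E_n\otimes\CC(z)$, since its determinant is a polynomial in $z$ with constant term $1$. So by (\ref{phipi}), the series $\phi_i^\pm(z)$ act on these $L_\beta$ as the two expansions of one rational function. Choose a non-zero multiple $D_{n+1}$ of $D_n$ such that $D_{n+1}(z^{-1})$ is a common denominator of these finitely many functions. If $G$ is a multiple of $D_{n+1}$ and $y\in L_\beta$ has height $n$, then (\ref{pmG}) gives
$$x_i^+(z)\,x_j^-[G]\,y = x_j^-[G]\,x_i^+(z)\,y = 0\qquad(i,j\in I).$$
By (\ref{sing}) we get $x_j^-[G]y = 0$, which completes the induction.
\end{proof}

\section{A rank one identity}\label{rankone}

In this section we determine when $x_{i,0}^-$ is nilpotent on the highest weight vector (Proposition \ref{nil}). We fix $\Psib\in\mathfrak{r}_\mu$ and $i\in I$, and we write
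$$\kappa = q_i^2,\qquad f = x_{i,0}^-,\qquad f' = x_{i,1}^-,\qquad f(z) = f - zf',\qquad c_n = \sum_{k=0}^n\kappa^{-k}.$$
Note that $c_n\neq0$, as $q$ is not a root of unity.

\subsection{Two $q$-commuting variables}

\begin{lem}\label{plane}
For $n\geq0$ we have
$$\sum_{k=0}^n\kappa^{k-n}f(\kappa^{-1}z)^kf(\kappa z)^{n-k} = c_n\,f(z)^n.$$
\end{lem}

\begin{proof}
By (\ref{qcom}) we have $ff' = \kappa f'f$, so that
$$f(a)f(b) = f^2 - (a + \kappa b)f'f + ab\,(f')^2 = f(\kappa b)f(\kappa^{-1}a).$$
For $n\geq1$, applying this $n-1$ times gives $f(\kappa^nz)f(z)^{n-1} = f(\kappa z)^n$. Let $S_n$ be the sum in the statement. Then $S_0 = 1$, and by induction
$$S_n = \kappa^{-n}f(\kappa z)^n + f(\kappa^{-1}z)S_{n-1}
= \big(\kappa^{-n}f(\kappa^nz) + c_{n-1}f(\kappa^{-1}z)\big)f(z)^{n-1}.$$
The first factor equals $c_nf(z)$, because $\kappa^{-n} + c_{n-1} = c_n = 1 + \kappa^{-1}c_{n-1}$.
\end{proof}

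\subsection{A formula of Garland type}
Let $\eta_m$ be the eigenvalue of $h_{i,m}$ on $v$, and set
$$T(z) = \exp\Big(\sum_{m>0}\frac{h_{i,m} - \eta_m}{[2m]_{q_i}}\,z^m\Big)\in\cH[[z]].$$
Then $T(z)v = v$, and exponentiating (\ref{hx}) gives, as power series in $z$,
\begin{equation}\label{tx}
T(z)\,x_i^\pm[F]\,T(z)^{-1} = x_i^\pm[(1 - zt)^{\mp1}F].
\end{equation}
Let $\pi = \pi_{(i,\dots,i)}$ be the map attached to the word of length $n$, whose image is $L_{n\alpha_i}$. By (\ref{tx}),
\begin{equation}\label{tpi}
T(z)\,\pi(F) = \pi\Big(F\prod_{a=1}^n(1 - zt_a)\Big).
\end{equation}
So $T(z)$ acts on the finite-dimensional space $L_{n\alpha_i}$ as a polynomial with constant term $1$. Let $H_n$ be the image of $\cH$ in $\operatorname{End}(L_{n\alpha_i})$, a finite-dimensional commutative algebra. By the determinant argument of Section \ref{cato}, $T(z)$ is invertible in $H_n\otimes\CC(z)$. We may thus define
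$$\Gamma(z) = \Psi_i(z)\,\frac{T(z)}{T(\kappa^{-1}z)}\in H_n\otimes\CC(z).$$
Let $\Gamma^\pm(z)\in H_n((z^{\pm1}))$ be its expansions at $0$ and at $\infty$.

\begin{prop}\label{garland}
For $n\geq0$ we have
$$(q_i - q_i^{-1})\,x_i^+(z)f^{n+1}v = c_n\,(\Gamma^+(z) - \Gamma^-(z))\,f^nv.$$
\end{prop}

\begin{proof}
By (\ref{pm}) and (\ref{phipi}), the left-hand side is $X^+ - X^-$, where
$$X^\pm = \sum_{k=0}^nf^k\phi_i^\pm(z)f^{n-k}v
= \Psi_i^\pm(z)\,\pi\Big(\sum_{k=0}^n\kappa^{k-n}\prod_{a>k}\frac{1 - \kappa zt_a}{1 - \kappa^{-1}zt_a}\Big)$$
lies in $L_{n\alpha_i}((z^{\pm1}))$. By (\ref{tpi}), applying $T(\kappa^{-1}z)$ clears the denominators:
$$T(\kappa^{-1}z)X^\pm = \Psi_i^\pm(z)\sum_{k=0}^n\kappa^{k-n}f(\kappa^{-1}z)^kf(\kappa z)^{n-k}v.$$
By Lemma \ref{plane} and (\ref{tpi}), this equals $c_n\Psi_i^\pm(z)f(z)^nv = c_n\Psi_i^\pm(z)T(z)f^nv$. Hence $X^\pm = c_n\Gamma^\pm(z)f^nv$.
\end{proof}

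\begin{example}
Let $\mu = 0$ and $\Psi_i(0) = \Psi_i(\infty)^{-1} = q_i^N$. Then $\Gamma(0) = q_i^N$, $\Gamma(\infty) = q_i^{2n-N}$ and $c_n = q_i^{-n}[n+1]_{q_i}$. The coefficient of $z^0$ in Proposition \ref{garland} is the familiar formula $x_{i,0}^+f^{n+1}v = [n+1]_{q_i}[N-n]_{q_i}f^nv$.
\end{example}

\subsection{Nilpotency on the highest weight vector}

\begin{prop}\label{nil}
The following are equivalent:

(a) $f^nv = 0$ for some $n$.

(b) $\Psi_i(z) = R(z)P(\kappa^{-1}z)/P(z)$ for some polynomials $P$, $R$ with $P(0) = 1$.
\end{prop}

\begin{proof}
Let $M_n = \cH f^nv$, and let $\overline{H}_n$ be the quotient of $H_n$ by the annihilator of $f^nv$. As $H_n$ is commutative, it acts on $M_n$ through $\overline{H}_n$.

Assume (a), and choose $n$ with $f^nv\neq0 = f^{n+1}v$. By Proposition \ref{garland}, $\Gamma^+(z) = \Gamma^-(z)$ over $\overline{H}_n$. This algebra is non-zero, commutative and finite-dimensional, so it has a character $\chi$. Then $P(z) = \chi(T(z))$ is a polynomial with $P(0) = 1$. The rational function
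$$R(z) = \chi(\Gamma(z)) = \Psi_i(z)\,P(z)/P(\kappa^{-1}z)$$
is regular at $0$ and has the same expansion at $0$ and at $\infty$. So it is a polynomial, and (b) holds.

Assume (b). Let $N = \deg P$ and
$$\Tb(z) = P(z)\,T(z)^{-1} = \sum_{l\geq0}\Tb_lz^l\in\cH[[z]].$$
We claim that, for $0\leq n\leq N+1$,
\begin{equation}\label{claim}
\Tb_l\,f^nv = 0\quad\text{for all } l > N - n.
\end{equation}
As $\Tb_0 = 1$, the case $n = N+1$ gives $f^{N+1}v = 0$, hence (a).

The claim holds for $n = 0$, since $\Tb(z)v = P(z)v$. Suppose that it holds for some $n\leq N$. Over $\overline{H}_n$, the series $\Tb(z)$ is then a polynomial of degree at most $N-n$ with $\Tb(z)T(z) = P(z)$. Therefore
$$\Tb(z)\,\Gamma(z) = \frac{\Psi_i(z)P(z)}{T(\kappa^{-1}z)} = \frac{R(z)P(\kappa^{-1}z)}{T(\kappa^{-1}z)} = R(z)\,\Tb(\kappa^{-1}z)$$
is a polynomial, and so $\Tb(z)(\Gamma^+(z) - \Gamma^-(z)) = 0$ over $\overline{H}_n$. By Proposition \ref{garland}, the vectors $y_s = x_{i,s}^+f^{n+1}v$ lie in $M_n$ and satisfy
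$$\sum_{l=0}^{N-n}\Tb_l\,y_{s-l} = 0\qquad(s\in\ZZ).$$
Now (\ref{tx}) gives $x_{i,r}^+\Tb(z) = \Tb(z)\sum_{k\geq0}x_{i,r+k}^+z^k$. For $d\geq N-n$ and $r\in\ZZ$, we obtain
$$x_{i,r}^+\,\Tb_d\,f^{n+1}v = \sum_{l=0}^d\Tb_l\,y_{r+d-l} = 0,$$
because $\Tb_l$ kills $M_n$ for $l > N-n$. The $x_{j,r}^+$ with $j\neq i$ kill $L_{(n+1)\alpha_i}$ for weight reasons. So $\Tb_df^{n+1}v = 0$ by (\ref{sing}). This is (\ref{claim}) for $n+1$.
\end{proof}

\section{Finite-dimensional representations}\label{fdr}

We now deduce Theorem \ref{main} (ii) from Proposition \ref{nil}.

\subsection{Necessity}
A simple finite-dimensional module is some $L(\Psib)$ by Lemma \ref{ishw}, and $\Psib$ is rational by Proposition \ref{rat}. Each $x_{i,0}^-$ is nilpotent for weight reasons. So $\Psib$ is dominant by Proposition \ref{nil}.

\subsection{Sufficiency for the zero shift}\label{zero}
Let $P_i$ be polynomials of degree $N_i$ with $P_i(0) = 1$. Let $L$ be the simple $\mathcal{U}_q^0(\hat{\g})$-module of highest $\ell$-weight
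$$\big(q_i^{N_i}P_i(q_i^{-2}z)/P_i(z)\big)_{i\in I}.$$
We prove that $L$ is finite-dimensional. Set $\lambda = \sum_iN_i\omega_i$ and $f_j = x_{j,0}^-$. The $i$-th function above takes the values $q_i^{N_i}$ at $0$ and $q_i^{-N_i}$ at $\infty$. So $k_i^\pm$ acts on $L_\beta$ by $q_i^{\pm(\lambda - \beta)(\alpha_i^\vee)}$.

Fix $i$, and let $L'\subset L$ be the subspace of vectors killed by a power of $f_i$. It is stable under $f_i$, and it contains $v$ by Proposition \ref{nil}. For $j\neq i$ and $s = 1 - C_{i,j}$, the constant coefficient of (\ref{serre}) gives, by induction on $m\geq s$,
$$f_i^mf_j\in\sum_{0\leq k<s}\CC\,f_i^kf_jf_i^{m-k}.$$
So $L'$ is stable under all the $f_j$. Next, for any $j$, the bracket $[h_{j,\pm1},f_i]$ is a multiple of $x_{i,\pm1}^-$, which commutes with $f_i$ up to a scalar by (\ref{qcom}). Hence
$$[h_{j,\pm1},f_i^m]\in\CC\,x_{i,\pm1}^-f_i^{m-1},$$
and $L'$ is stable under the $h_{j,\pm1}$. Since $[h_{j,\pm1},x_{j,r}^-] = -[2]_{q_j}x_{j,r\pm1}^-$, it is stable under all the $x_{j,r}^-$. Thus $L' = L$.

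The operators $x_{i,0}^+$, $f_i$, $k_i^\pm$ define an action of $\mathcal{U}_{q_i}(sl_2)$ on $L$. A non-zero $y\in L_\beta$ generates the span of the vectors $f_i^a(x_{i,0}^+)^by$, which is finite-dimensional by the previous paragraph. In a finite-dimensional $\mathcal{U}_{q_i}(sl_2)$-module, the set of eigenvalues of the Cartan generator is stable under inversion \cite[Chapter 2]{J}. It follows that $L_{\beta + p\alpha_i}\neq0$ for $p = (\lambda - \beta)(\alpha_i^\vee)$.

So the set $\{\lambda - \beta\mid L_\beta\neq0\}$ is stable under the simple reflections, hence under the longest element $w_0$ of the Weyl group. It therefore lies in the finite set $(\lambda - Q^+)\cap(w_0\lambda + Q^+)$. Each $L_\beta$ is finite-dimensional by Proposition \ref{rat}, and so is $L$.

\subsection{Sufficiency for an arbitrary shift}
Let $\Psib\in\mathfrak{r}_\mu$ satisfy (\ref{dom}), and let $L$ be the module of Section \ref{zero} attached to the $P_i$. The polynomial $\rho_i = q_i^{-N_i}R_i$ has degree $\alpha_i(\mu)$ and a non-zero constant term. On $L$, replace the series $x_i^+(z)$, $x_i^-(z)$, $\phi_i^\pm(z)$ by
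$$\rho_i(z)x_i^+(z),\qquad x_i^-(z),\qquad\rho_i(z)\phi_i^\pm(z).$$
The new series $\phi_i^\pm(z)$ have the form required for the shift $\mu$: the $k_i^\pm$ are rescaled and scalars are added to the $h_{i,m}$. So (\ref{hx}) still holds. Relation (\ref{pm}) is multiplied by $\rho_i(z)$. Relations (\ref{quad}) and (\ref{serre}) for $x^+$ are multiplied by $\rho_i(z)\rho_j(w)$ and by $\rho_j(w)\prod_a\rho_i(z_a)$ respectively.

We obtain a finite-dimensional $\Umu$-module in which $v$ is killed by the $x_{i,r}^+$ and has $\ell$-weight $\Psib$. The submodule generated by $v$ has $L(\Psib)$ as a quotient, so $L(\Psib)$ is finite-dimensional. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
(i) As $\deg R_i = \alpha_i(\mu)$, we recover the result of \cite{H2} that $\Umu$ has a non-zero finite-dimensional module exactly when $\mu$ is dominant.

(ii) For $\mu = 0$ the $R_i$ are constants, and the relation $k_i^+k_i^- = 1$ of the quantum loop algebra holds exactly when $R_i = \pm q_i^{\deg P_i}$. This is the Chari-Pressley classification by Drinfeld polynomials.
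\end{rem}

\section{Cartan-Drinfeld series}\label{cds}

We end with two further theorems of \cite{H2}. They are proved there with fusion products and limits of Kirillov-Reshetikhin modules, and the second also with the Baxter polynomiality of \cite{FH}. Both can be read off from the maps $\pi_{\mathbf{j}}$. We claim no originality for this observation; compare \cite{N, HN} for the first and \cite{Z} for the second. Let $\Psib\in\mathfrak{r}_\mu$, and let $\beta = \sum_in_i\alpha_i$ be of height $n$ with $L_\beta\neq0$.

\subsection{Triangularity}
For $j\in I$ and $b\in\CC^*$, the root monomial $A_{j,b}$ is given by $A_{j,b}^{-1} = (g_{i,j}(zb))_{i\in I}$.

\begin{cor}[{\cite[Theorem 5.11]{H2}}]
Every joint eigenvalue of the $\phi_i^+(z)$ on $L_\beta$ has the form $\Psib A_{j_1,b_1}^{-1}\cdots A_{j_n,b_n}^{-1}$ with $\sum_a\alpha_{j_a} = \beta$.
\end{cor}

\begin{proof}
By the proof of Proposition \ref{rat}, $L_\beta$ is a quotient of a finite sum of copies of $E_n$, indexed by words $\mathbf{j}$. The $\phi_i^+(z)$ act on these copies by the multiplications (\ref{phipi}). The composition factors of the $E_n$-module $E_n$ are evaluations at points $(b_1,\dots,b_n)\in(\CC^*)^n$, and the result follows.
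\end{proof}

\subsection{Rationality and polynomiality}
As in \cite[Section 9.2]{H2}, let $\tilde{h}_{i,m}$ be the linear combination of the $h_{j,m}$ with $[\tilde{h}_{i,m},x_{j,r}^-] = -\delta_{i,j}\frac{[mr_i]_q}{m}x_{j,r+m}^-$, and set
$$T_i^\pm(z) = \exp\Big(\mp\sum_{m>0}\frac{\tilde{h}_{i,\pm m}}{[mr_i]_q}z^{\mp m}\Big),\qquad
Y_i^\pm(z) = \overline{\phi}_i^\pm\,\frac{T_i^\pm(z^{-1}q_i^{\pm1})}{T_i^\pm(z^{-1}q_i^{\mp1})}.$$
Here $\overline{\phi}_i^\pm$ acts on $L_\beta$ by $q_i^{\mp n_i}$ times its non-zero eigenvalue on $v$. A hat will denote division of a series by its eigenvalue on $v$.

\begin{cor}[{\cite[Theorem 9.12]{H2}}]
On $L_\beta$, the series $\hat{T}_i^-(z)$ and $z^{n_i}\hat{T}_i^+(z)^{-1}$ are polynomials of degree $n_i$, equal up to a constant invertible operator. The series $\hat{Y}_i^\pm(z)$ are the expansions of one rational function of degree $0$.
\end{cor}

\begin{proof}
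As in (\ref{tpi}), the first two series act through $\pi_{\mathbf{j}}$ as multiplication by $\prod(1 - z/t_a)$ and by $\prod(z - t_a)$, the products being over the $n_i$ indices $a$ with $j_a = i$. Their ratio $\prod(-t_a)$ is the constant coefficient of the second. So it defines an operator on $L_\beta$, which is surjective and hence invertible. It follows that $\hat{Y}_i^\pm(z)$ act by the two expansions of
$$\prod q_i^{-1}\,\frac{1 - q_izt_a}{1 - q_i^{-1}zt_a}\in E_n\otimes\CC(z),$$
whose value at $\infty$ is $q_i^{n_i}$.
\end{proof}

\end{document}
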